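\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\tl}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Kitaev models without $6j$-symbols]
{Ground states of quantum groupoid Kitaev models without $6j$-symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Chang's theorem that the Kitaev model based on the Kitaev-Kong quantum groupoid $H_\C$ and the Levin-Wen model based on $\C$ have canonically isomorphic ground state spaces. The proof involves no computation with $6j$-symbols and works for every unitary fusion category $\C$. One edge operator in the original definition of the model lacks a factor of the canonical group-like element. We restore it, and show that the theorem is false without it.
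\end{abstract}

\maketitle

\section{Introduction}
Kitaev's lattice model \cite{Kit} takes a finite group as its input, or more generally a $C^*$-Hopf algebra $H$ \cite{BMCA}. The Levin-Wen model \cite{LW,KK} takes a unitary fusion category $\C$. When $\C=\mathrm{Rep}(H)$, the two models have the same ground states. This was shown for groups in \cite{BA,KMR} and for Hopf algebras in \cite{BCKA,BK}, by decomposing the algebra on each edge into matrix blocks. An extension to quantum groupoids (weak Hopf algebras) was conjectured in \cite{BCKA}.

In \cite{Ch}, Chang defined a Kitaev model for the quantum groupoid $H_\C$ of \cite{KK}. His main result, Theorem 2 there, identifies its ground state space $\G^K(\Sigma,\Gamma)$ with the Levin-Wen ground state space $\G^{LW}(\Sigma,\Gamma)$, provided that $\C$ is multiplicity free and its simple objects are self-dual with trivial Frobenius-Schur indicators. The proof expands the coproduct, the vertex states and both plaquette operators in symmetric $6j$-symbols, and compares the results by means of tetrahedral symmetry and the pentagon equation. We know of no other proof. Quantum groupoid models were developed further in \cite{JTKC}, under the assumption that the Haar integral is cocommutative.

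In this paper neither plaquette operator is expanded. We write the state of an edge as a pair of vectors, one at each end, and allow the label of the edge to be any object of $\C$. The Kitaev plaquette operator then splits into one factor for each corner of the plaquette, and each factor inserts a cap $\mu^*\otimes\mu\to\one$. The caps join up to the $\mu$-loop that defines the Levin-Wen operator. The argument consists of one lemma about edges and one about vertices, and uses only semisimplicity and isotopy of diagrams. Chang's three assumptions on $\C$ are not needed, and the lattice need not be trivalent.

The decomposition of an edge into its two ends is the strategy of \cite{BA,BCKA,BK}. The description of $H_\C$ through a functor is Hayashi's canonical Tannaka duality \cite{Hay}; see \cite{BZ} for a detailed study of the Kitaev-Kong algebras. The bending of dual bases in Lemma \ref{lem:edge} is a standard device in string-net theory \cite{Kir}.

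One correction to \cite{Ch} is necessary. There the plaquette computation is made for one orientation of the edges and transferred to the others by the antipode $S$. But $S^2\neq\id$ in general, and the map that reverses an edge is $x\mapsto S(xg)$, where $g$ is the canonical group-like element. This is the involution used by Meusburger and Vo\ss\ \cite{MV} for pivotal Hopf monoids. It puts a factor $g$ into one of the four edge operators. We prove the theorem with this factor in place, and we prove that it fails for the Fibonacci category if the factor is left out.

The paper is organized as follows. Sections 2 and 3 fix notation for fusion categories and Levin-Wen models. Section 4 describes $H_\C$ without bases. Section 5 defines the Kitaev model and proves the theorem. Section 6, which the proof does not use, shows that $g$ cannot be omitted.

\section{Unitary fusion categories}

Let $\C$ be a unitary fusion category with its canonical spherical structure. We take $\C$ to be strict, with $X^{**}=X$ and $(X\otimes Y)^*=Y^*\otimes X^*$. The duality maps are $\ev_X:X^*\otimes X\to\one$ and $\coev_X:\one\to X\otimes X^*$. The value of a closed diagram is invariant under isotopy of the sphere \cite{BW}. We write $\Tr$ for the spherical trace, $\Irr(\C)$ for a set of representatives of the simple objects, $d_a=\Tr(\id_a)>0$ and $D^2=\sum_{a\in\Irr(\C)}d_a^2$.

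The pairing $\Tr(f'f)$ between $\Hom(Z,X)$ and $\Hom(X,Z)$ is nondegenerate. A sum $\sum_{f:Z\to X}$ runs over a basis of $\Hom(Z,X)$, and $f^\vee:X\to Z$ denotes the dual basis. A \emph{decomposition} of $X$ is a family of morphisms $\iota_r:i_r\to X$, $\pi_r:X\to i_r$ with $i_r\in\Irr(\C)$, $\pi_r\iota_{r'}=\delta_{r,r'}\id$ and $\sum_r\iota_r\pi_r=\id_X$.

\section{Levin-Wen models}

Let $\Sigma$ be a closed oriented surface. A \emph{lattice} $\Gamma$ is the $1$-skeleton of a cell decomposition of $\Sigma$, with directed edges and with all valences at least two. Each edge has two \emph{legs}, its head and its tail. The legs at a vertex are numbered counterclockwise.

A \emph{net} $N$ assigns an object $X_e$ to each edge and a morphism
$$\psi_\vv:X_1\otimes\cdots\otimes X_n\to\one$$
to each vertex. Here the label $X_j$ of the $j$-th leg is $X_e$ if that leg is the head of $e$, and $X_e^*$ if it is the tail. A different choice of first leg rotates $\psi_\vv$. The states that satisfy the vertex constraints of the Levin-Wen model form the space
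$$\LL^{LW}_0=\bigoplus_{X_e\in\Irr(\C)}\ \bigotimes_\vv\Hom(X_1\otimes\cdots\otimes X_n,\one),$$
see \cite{KK,Kir}. In the setting of \cite{Ch} this is the span of the admissible edge labelings. Every net defines a vector $|N\rangle\in\LL_0^{LW}$ by the usual fusion of strands: decompose each $X_e$, absorb $\iota_r$ into the vertex at the head and $\pi_r^*$ into the vertex at the tail, and sum over $r$.

The operator $B^{LW}_\mu(\pp)$ adds a loop labeled $\mu$ inside the plaquette $\pp$. To spell this out, walk clockwise around $\pp$. At each corner we arrive along a leg $j$ and leave along the next leg $j+1$, and the loop changes the net by
\begin{equation}\label{eq:LW}
X_j\mapsto X_j\otimes\mu^*,\qquad X_{j+1}\mapsto\mu\otimes X_{j+1},\qquad
\psi_\vv\mapsto\psi_\vv\circ(\id\otimes\ev_\mu\otimes\id).
\end{equation}
The ground state space $\G^{LW}(\Sigma,\Gamma)$ is the subspace of $\LL^{LW}_0$ fixed by all the operators $B^{LW}_\pp=D^{-2}\sum_{\mu\in\Irr(\C)}d_\mu B^{LW}_\mu(\pp)$.

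\section{The Kitaev-Kong quantum groupoid}

\subsection{The functor $V$}
Put $R=\bigoplus_{a\in\Irr(\C)}a$ and
$$V(X)=\Hom(R\otimes X,R)=\bigoplus_{a,b}V(X)_{ab},\qquad V(X)_{ab}=\Hom(a\otimes X,b).$$
For $u\in V(X)$, $w\in V(Y)$ and $f:Z\to X$, set
$$u\tl f=u\circ(\id_R\otimes f)\in V(Z),\qquad u\cdot w=w\circ(u\otimes\id_Y)\in V(X\otimes Y).$$
The product is associative, and $(u\tl f)\cdot(w\tl f')=(u\cdot w)\tl(f\otimes f')$. Let
$$m:V(X_1)\otimes\cdots\otimes V(X_n)\to V(X_1\otimes\cdots\otimes X_n)$$
be the $n$-fold product. Call a tensor \emph{matched} if it lies in the sum of the spaces $V(X_1)_{a_0a_1}\otimes V(X_2)_{a_1a_2}\otimes\cdots\otimes V(X_n)_{a_{n-1}a_n}$. The map $m$ kills the other summands, and by semisimplicity its restriction to the matched tensors is bijective. We write $s$ for the inverse of this restriction.

For $w\in V(X^*)$ and $u\in V(X)$, the element $(w\cdot u)\tl\coev_{X^*}$ of $V(\one)$ has the form $\sum_az_a\id_a$. Define $\langle w,u\rangle=\sum_az_a$. Sliding a morphism along the coevaluation shows that $\tl f^*$ is the transpose of $\tl f$. If $u\in V(X)_{ab}$, only the component of $w$ in $V(X^*)_{ba}$ contributes, and $d_b\langle w,u\rangle$ and $d_a\langle u,w\rangle$ are the value of the same theta graph. Hence
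\begin{equation}\label{eq:g}
\langle u,w\rangle=\langle w,gu\rangle,\qquad\text{where $g$ acts on $V(X)_{ab}$ by $d_b/d_a$.}
\end{equation}
For $t\in V(X\otimes Z)$ we have
\begin{equation}\label{eq:contract}
(\langle w,-\rangle\otimes\id)\,s(t)=(w\cdot t)\tl(\coev_{X^*}\otimes\id_Z),
\end{equation}
because both sides equal $\langle w,u\rangle z$ when $t=u\cdot z$ with $u\in V(X)_{ab}$ and $z\in V(Z)_{bc}$.

For any object $\mu$, write
$$s(\id_R\otimes\ev_\mu)=\sum_ky^k\otimes y_k\in V(\mu^*)\otimes V(\mu).$$
Then \eqref{eq:contract} and the zigzag identity give
\begin{equation}\label{eq:zigzag}
\sum_k\langle y,y^k\rangle y_k=y\qquad\text{for all }y\in V(\mu).
\end{equation}
Together with \eqref{eq:g}, this shows that the pairing is nondegenerate.

\subsection{The quantum groupoid $H_\C$}
Let $H=H_\C$ be the algebra of natural endomorphisms of $V$. Thus $h\in H$ acts on every $V(X)$ and $h(u\tl f)=(hu)\tl f$; an example is $g$. By semisimplicity, $H=\bigoplus_{i\in\Irr(\C)}\End V(i)$. The coproduct and antipode are given by
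$$\Delta(h)=s\circ h\circ m\ \text{ on }V(X)\otimes V(Y),\qquad \langle hw,u\rangle=\langle w,S(h)u\rangle.$$
We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$. By associativity, $\Delta^{n-1}(h)=shm$ on $n$ factors. Up to conventions, $H$ is the dual of the face algebra of \cite{Hay}. As in every finite quantum groupoid, $S$ is bijective and reverses the coproduct \cite{NV}.

Put $\omega=\sum_ad_a\id_a\in V(\one)$. Let $\Lambda\in H$ act on $V(\one)$ by $z\mapsto D^{-2}\Tr(z)\,\omega$, and by zero on $V(i)$ for the other simple objects $i$. Let $\lambda_\mu\in H^*$ be the ordinary character of the module $V(\mu)$, and $\lambda=D^{-2}\sum_{\mu\in\Irr(\C)}d_\mu\lambda_\mu$.

\begin{remark}
We check that these are the objects of \cite{Ch}, under the assumptions and graphical conventions made there. Let $v^{ab}_i:a\otimes i\to b$ be the trivalent vertex, rescaled by a positive number to be a coisometry. Let $e^{ab}_{i;cd}$ be $d_i^{-1/2}$ times the matrix unit $v^{cd}_i\mapsto v^{ab}_i$. These elements multiply as in \cite[\S6.1]{Ch}. The adjoint of the $F$-move reads $v^{ap}_j\cdot v^{pb}_k=\sum_i\overline{F^{ajk}_{b;ip}}\;v^{ab}_i\tl v^{ji}_k$ with $F$ unitary, and $\langle v^{ab}_i,v^{ba}_i\rangle=\sqrt{d_b/d_a}$. Therefore
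\begin{align*}
\Delta(e^{ab}_{i;cd})&=\sum_{j,k,p,q}\sqrt{\tfrac{d_jd_k}{d_i}}\;F^{ajk}_{b;ip}\,\overline{F^{cjk}_{d;iq}}\;e^{ap}_{j;cq}\otimes e^{pb}_{k;qd},\\
S(e^{ab}_{i;cd})&=\sqrt{\tfrac{d_bd_c}{d_ad_d}}\;e^{dc}_{i;ba},\qquad
\Lambda=D^{-2}\sum_{a,b}d_ad_b\,e^{aa}_{\one;bb}.
\end{align*}
These are Chang's formulas; he writes $F^{dkj}_{c;iq}$ for $\overline{F^{cjk}_{d;iq}}$. In the dual basis, $\lambda=D^{-2}\sum\sqrt{d_\mu}\,\hat e^{ab}_{\mu;ab}$. The picture of $\lambda$ in \cite[\S7]{Ch} has two labels interchanged, which is a misprint, since $\lambda$ is required there to be a trace.
\end{remark}

\subsection{Elements of $H_\C$ as pairs of vectors}
Let $u\in V(X)$ and $w\in V(X^*)$. If $X$ is simple, let $[u,w]$ be the operator $d_X^{-1}\langle w,-\rangle u$ in the block $\End V(X)$ of $H$. This identifies $\bigoplus_{i\in\Irr(\C)}V(i)\otimes V(i^*)$ with $H$. For general $X$, take a decomposition and put
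\begin{equation}\label{eq:decomp}
[u,w]=\sum_r[u\tl\iota_r,\,w\tl\pi_r^*].
\end{equation}
For any object $Z$ and $z\in V(Z)$ we then have
\begin{equation}\label{eq:action}
[u,w]\,z=\sum_{f:Z\to X}\langle w,z\tl f^\vee\rangle\;u\tl f.
\end{equation}
Indeed, for simple $X$ this follows from naturality, because $d_X\sum_ff^\vee f$ is the projection of $Z$ onto its $X$-isotypic part. The general case follows because the morphisms $\iota_rf$, with $f:Z\to i_r$, form a basis whose dual basis is $f^\vee\pi_r$. In particular $[u,w]$ does not depend on the decomposition.

\section{Kitaev model based on $H_\C$}

The state space is $\LL^K=\bigotimes_{\text{edges}}H$. For $h\in H$ and $\alpha\in H^*$, each edge carries four operators:
\begin{align*}
L^h_+(x)&=hx&&\text{(head)},& T^\alpha_+(x)&=\alpha(x_{(2)}g)\,x_{(1)}&&\text{(right side)},\\
L^h_-(x)&=xS(h)&&\text{(tail)},& T^\alpha_-(x)&=\alpha(S^{-1}(x_{(1)}))\,x_{(2)}&&\text{(left side)}.
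\end{align*}
They are the operators of \cite[\S5]{Ch}, except for the factor $g$ in $T_+$, which is discussed in section 6. The vertex operator is $A^K_\vv=\prod_jL_\pm^{\Lambda_{(j)}}$, where the $j$-th factor acts at the $j$-th leg of $\vv$. For a plaquette $\pp$ whose sides are numbered $1,\dots,l$ clockwise, set
$$B_\alpha(\pp)=\prod_{r=1}^lT_\pm^{\alpha_{(r)}},\qquad\text{where}\quad\alpha_{(1)}(h_1)\cdots\alpha_{(l)}(h_l)=\alpha(h_l\cdots h_1).$$
This is the coproduct of $H^{*cop}$. The $r$-th factor acts on the $r$-th side, and is $T_+$ if $\pp$ lies to the right of the edge there and $T_-$ otherwise. Write $B^K_\mu(\pp)=B_{\lambda_\mu}(\pp)$ and $B^K_\pp=B_\lambda(\pp)$. The Hamiltonian is $-\sum_\vv A^K_\vv-\sum_\pp B^K_\pp$. As in \cite{Ch}, $\LL^K_0$ is the subspace fixed by all $A^K_\vv$, and the ground state space $\G^K(\Sigma,\Gamma)$ is the subspace of $\LL^K_0$ fixed by all $B^K_\pp$.

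We begin with a single edge.

\begin{lemma}\label{lem:edge}
Let $u\in V(X)$, $w\in V(X^*)$, and let $\alpha(h)=\langle hy,y'\rangle$ with $y\in V(\mu)$, $y'\in V(\mu^*)$. Then
\begin{align*}
L^h_+[u,w]&=[hu,w],& T^\alpha_+[u,w]&=[u\cdot y',\,y\cdot w],\\
L^h_-[u,w]&=[u,hw],& T^\alpha_-[u,w]&=[y\cdot u,\,w\cdot y'].
\end{align*}
\end{lemma}

\begin{proof}
The formulas for $L_\pm$ are immediate from \eqref{eq:action} and the definition of $S$.

Let $x=[u,w]$ and $z\in V(Z)$. Since $\alpha(S^{-1}(h))=\langle y,hy'\rangle$, formulas \eqref{eq:action} and \eqref{eq:contract} give
\begin{align*}
T^\alpha_-(x)\,z&=(\langle y,-\rangle\otimes\id)\,s\big(x(y'\cdot z)\big)\\
&=\sum_{f:\mu^*\otimes Z\to X}\langle w,(y'\cdot z)\tl f^\vee\rangle\;(y\cdot u)\tl\tilde f,
\end{align*}
where $\tilde f=(\id_\mu\otimes f)(\coev_\mu\otimes\id_Z)$. The $\tilde f$ form a basis of $\Hom(Z,\mu\otimes X)$. By sphericality the dual basis is $\tilde f^\vee=(\ev_{\mu^*}\otimes\id_Z)(\id_\mu\otimes f^\vee)$. The zigzag identity gives $\langle w,(y'\cdot z)\tl f^\vee\rangle=\langle w\cdot y',z\tl\tilde f^\vee\rangle$. So by \eqref{eq:action} the sum is $[y\cdot u,w\cdot y']\,z$.

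For $T_+$ we reverse the edge by $\sigma(x)=S(xg)$. If $X$ is simple, \eqref{eq:g} gives $[u,w]g=d_X^{-1}\langle-,w\rangle u$, and the transpose of this operator is $d_X^{-1}\langle u,-\rangle w$. Hence
$$\sigma[u,w]=[w,u],$$
and this extends to all $X$ by \eqref{eq:decomp}. Since $gm=m(g\otimes g)$, we have $\Delta(xg)=x_{(1)}g\otimes x_{(2)}g$. So $\sigma$ reverses the coproduct, and
$$T^\alpha_-(\sigma(x))=\alpha(x_{(2)}g)\,\sigma(x_{(1)})=\sigma(T^\alpha_+(x)).$$
Therefore $T^\alpha_+[u,w]=\sigma T^\alpha_-[w,u]=[u\cdot y',y\cdot w]$.
\end{proof}

Next consider a single vertex. Let $Y=X_1\otimes\cdots\otimes X_n$, and for $\psi:Y\to\one$ put
$$\xi(\psi)=s(\omega\tl\psi)\in V(X_1)\otimes\cdots\otimes V(X_n).$$

\begin{lemma}\label{lem:vertex}
The map $\xi$ is injective, and $\Delta^{n-1}(\Lambda)=s\Lambda m$ is a projection onto its image. Neither $\xi$ nor $s\Lambda m$ depends on which leg is the first.
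\end{lemma}

\begin{proof}
The component of $\omega\tl\psi$ in $V(Y)_{\one\one}$ is $\psi$, so $\xi$ is injective. Since $\Lambda\omega=\omega$, the operator $s\Lambda m$ fixes every $\xi(\psi)$. Since $\Lambda=D^{-2}[\omega,\omega]$, formula \eqref{eq:action} gives
\begin{equation}\label{eq:proj}
s\Lambda m(u_1\otimes\cdots\otimes u_n)=D^{-2}\sum_{\psi:Y\to\one}\Tr\big((u_1\cdots u_n)\tl\psi^\vee\big)\,\xi(\psi),
\end{equation}
which lies in the image of $\xi$. This proves the first sentence.

For $w_j\in V(X_j^*)$, repeated use of \eqref{eq:contract} gives
\begin{equation}\label{eq:wheel}
\Big(\bigotimes_j\langle w_j,-\rangle\Big)\xi(\psi)=\langle w_n\cdots w_1,\omega\tl\psi\rangle=\Tr\big((w_n\cdots w_1)\tl\psi^*\big),
\end{equation}
and these numbers determine $\xi(\psi)$. The traces in \eqref{eq:proj} and \eqref{eq:wheel} are wheels with rim $R$:
\[
\Tr\big((u_1\cdots u_n)\tl\varphi\big)\ =\
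\begin{tikzpicture}[baseline=-0.5ex]
  \draw[line width=0.5mm] (0,0) circle (1.1);
  \foreach \t/\nm in {210/1,150/2,90/3,-50/n}{
    \draw[line width=0.3mm] (0,0)--(\t:1.1);
    \fill (\t:1.1) circle (0.08);
    \node at (\t:1.48) {$u_{\nm}$};}
  \node[circle,draw,fill=white,inner sep=2pt] at (0,0) {$\varphi$};
  \node at (20:0.7) {$\vdots$};
\end{tikzpicture}
\]
Turning the wheel permutes the vectors on the rim cyclically and rotates the morphism at the hub, without changing the value. By \eqref{eq:wheel}, $\xi$ therefore carries rotation of $\psi$ to cyclic permutation of the tensor factors. Rotation preserves dual bases, so \eqref{eq:proj} is also compatible with cyclic permutation.
\end{proof}

Now label the edges by arbitrary objects $X_e$, and take a tensor $\zeta_\vv\in V(X_1)\otimes\cdots\otimes V(X_n)$ at each vertex. The product $\bigotimes_\vv\zeta_\vv$ has two factors for each edge, $V(X_e)$ at the head and $V(X_e^*)$ at the tail. Applying $[\ ,\ ]$ to each such pair gives a vector $[\zeta]\in\LL^K$. For a net $N$ with simple labels, define
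$$\Phi|N\rangle=[\zeta],\qquad\zeta_\vv=\xi(\psi_\vv).$$
This is a linear map $\Phi:\LL^{LW}_0\to\LL^K$. The same formula holds for nets with arbitrary labels, because $\xi$ is natural in each $X_j$ and \eqref{eq:decomp} is the rule that defines $|N\rangle$.

\begin{prop}\label{prop:main}
The map $\Phi$ is an isomorphism from $\LL^{LW}_0$ onto $\LL^K_0$, and $B^K_\mu(\pp)\circ\Phi=\Phi\circ B^{LW}_\mu(\pp)$ for all $\mu$ and $\pp$.
\end{prop}

\begin{proof}
The map $\zeta\mapsto[\zeta]$ identifies $\bigoplus_{X_e\in\Irr(\C)}\bigotimes_\vv\big(V(X_1)\otimes\cdots\otimes V(X_n)\big)$ with $\LL^K$. By Lemma \ref{lem:edge}, $A^K_\vv$ acts as $s\Lambda m$ on $\zeta_\vv$ and leaves the other vertices alone. So the first claim follows from Lemma \ref{lem:vertex}.

By \eqref{eq:zigzag}, the character of a product is
$$\lambda_\mu(h_l\cdots h_1)=\sum_{k_1,\dots,k_l}\ \prod_{r=1}^l\langle h_ry_{k_{r-1}},y^{k_r}\rangle,\qquad k_0=k_l.$$
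Walk clockwise around $\pp$. A side that carries $T_+$ is traversed from tail to head, and a side that carries $T_-$ from head to tail. In both cases, Lemma \ref{lem:edge} says that the $r$-th factor of $B^K_\mu(\pp)$ multiplies the vector at the start of the side by $y_{k_{r-1}}$ on the left, and the vector at its end by $y^{k_r}$ on the right. Thus each index $k_r$ occurs at just one corner. So $B^K_\mu(\pp)$ acts on $[\zeta]$ by applying
$$c_\mu(u\otimes u')=\sum_k(u\cdot y^k)\otimes(y_k\cdot u')$$
to the two legs at each corner of $\pp$.

Treat the corners one at a time. By Lemma \ref{lem:vertex} we may number the legs so that the corner lies between legs $j$ and $j+1$ with $j<n$. Let $\kappa=\id\otimes\ev_\mu\otimes\id$, as in \eqref{eq:LW}. The tensor $\sum_ky^k\otimes y_k$ has product $\id_R\otimes\ev_\mu$, which gives the first identity below. It is also matched, so $c_\mu$ preserves matched tensors, and the second identity follows from the first:
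\begin{equation}\label{eq:corner}
m(c_\mu\zeta_\vv)=m(\zeta_\vv)\tl\kappa,\qquad c_\mu(s(t))=s(t\tl\kappa).
\end{equation}
Taking $t=\omega\tl\psi_\vv$, we get $c_\mu(\xi(\psi_\vv))=\xi(\psi_\vv\circ\kappa)$. This is the rule \eqref{eq:LW}.
\end{proof}

\begin{remark}\label{rem:commute}
The proof also shows that the terms of the Hamiltonian are commuting idempotents. The $A^K_\vv$ are projections acting on different tensor factors. By \eqref{eq:corner} and the naturality of $\Lambda$, the map $c_\mu$ commutes with $s\Lambda m$, so $B^K_\pp$ commutes with $A^K_\vv$. Maps at different corners commute by associativity, so the $B^K_\pp$ commute with each other. Finally, the second identity in \eqref{eq:corner} with $t=\id_R\otimes\ev_\mu$ gives $c_\nu c_\mu=c_{\nu\otimes\mu}$. Hence $B^K_\nu(\pp)B^K_\mu(\pp)=\sum_\rho N_{\nu\mu}^\rho B^K_\rho(\pp)$, where $N_{\nu\mu}^\rho$ are the fusion multiplicities. As $\sum_{\nu,\mu}d_\nu d_\mu N^\rho_{\nu\mu}=D^2d_\rho$, the operator $B^K_\pp$ is idempotent.
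\end{remark}

\begin{theorem}\label{thm:main}
Let $\C$ be any unitary fusion category and $\Gamma$ a lattice on a closed oriented surface $\Sigma$. Then $\Phi$ restricts to a canonical isomorphism
$$\G^{LW}(\Sigma,\Gamma)\cong\G^K(\Sigma,\Gamma)$$
between the ground state spaces of the Levin-Wen model based on $\C$ and the Kitaev model based on $H_\C$.
\end{theorem}

\begin{proof}
Sum the identity of Proposition \ref{prop:main} over $\mu$ with the weights $d_\mu/D^2$. The isomorphism $\Phi:\LL^{LW}_0\to\LL^K_0$ then intertwines $B^{LW}_\pp$ with $B^K_\pp$ for every $\pp$, so it identifies their common fixed spaces.
\end{proof}

The map $\Phi$ involves no choice of bases or of first legs. Reversing an edge, and dualizing its label, changes $\Phi$ by $\sigma$ on that edge. Kirillov \cite{Kir} proved that $\G^{LW}(\Sigma,\Gamma)$ is canonically isomorphic to the Turaev-Viro space $Z_{TV}(\Sigma)$ of $\C$. Hence so is $\G^K(\Sigma,\Gamma)$, for every unitary fusion category.

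\section{The group-like element}

The involution $\sigma(x)=S(xg)$ interchanges $L_+^h$ with $L_-^h$ and $T_+^\alpha$ with $T_-^\alpha$. So the model of section 5 does not depend on the directions of the edges, which is the property required in \cite[\S7]{Ch}. The antipode alone does not achieve this, since $SL^h_-=L_+^{S^2(h)}S$. The operator printed in \cite[\S5]{Ch} for the right side of an edge is
$$\widetilde T^\alpha_+(x)=\alpha(x_{(2)})\,x_{(1)}.$$
It equals $T^\alpha_+$ when all $d_a=1$. In general it cannot be used.

\begin{prop}
Let $\C$ be the Fibonacci category, with simple objects $\one,\tau$ and $d_\tau=\phi=\frac{1+\sqrt5}{2}$. Suppose that exactly one side $e$ of a plaquette $\pp$ is directed clockwise. Let $\widetilde B$ be obtained from $B=B^K_\pp$ by using $\widetilde T_+$ in place of $T_+$. Then $\widetilde B$ fixes no nonzero vector of $\LL^K_0$.
\end{prop}

\begin{proof}
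Let $Q$ act on the edge $e$ by $[u,w]\mapsto[u,qw]$, where $q\in H$ is the projection onto the summands $V(X)_{\one b}$. Put $K=Q+\phi(1-Q)$. By Lemma \ref{lem:edge}, $\widetilde T^\alpha_+[u,w]=[u\cdot y',(g^{-1}y)\cdot w]$. Hence $\widetilde T^\alpha_+=KT^\alpha_+K^{-1}$ and $\widetilde B=KBK^{-1}$.

Take the tail of $e$ as the first leg at its vertex. Then $Q$ replaces $\xi(\psi)$ by $s(\id_\one\tl\psi)$, so $Q$ is injective on $\LL^K_0$. Since $V(\tau)_{\one\one}=0$, we have $QB^K_\tau(\pp)Q=0$. The operator $B^K_\one(\pp)$ commutes with $Q$ and is the identity on $\LL^K_0$. Therefore $QBQ=D^{-2}Q$ on $\LL^K_0$.

Let $x\in\LL^K_0$ satisfy $\widetilde Bx=x$, and put $z=(1-B)Qx$. Since $\phi K^{-1}=1+(\phi-1)Q$, the equation $(1-B)K^{-1}x=0$ reads
$$(1-B)x+(\phi-1)z=0.$$
As $B$ preserves $\LL^K_0$, it follows that $z\in\LL^K_0$. Now $Qz=(1-D^{-2})Qx$, so $z=(1-D^{-2})x$. By Remark \ref{rem:commute} we have $Bz=0$, hence $Bx=0$. The displayed equation becomes $\big(1+(\phi-1)(1-D^{-2})\big)x=0$, and so $x=0$.
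\end{proof}

For instance, let $\Gamma$ be the tetrahedral lattice on the sphere, directed so that one face is as in the proposition. With $\widetilde T_+$, no nonzero state satisfies all the vertex and plaquette constraints, while $\G^{LW}(S^2,\Gamma)$ is one dimensional.

\end{document}
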